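\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Constant-Competitive Two-sided Matching with Impatient Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buyers and sellers arrive over time in a metric space, and a platform decides whom to match and how long to make them wait. Alijani, Banerjee, Gollapudi, Kollias and Munagala studied policies that route agents to fixed facilities, and asked whether the overall optimal policy can be approximated. We study this question for Poisson arrivals with given rates. A match costs its distance, an unmatched agent costs a penalty, and a wait of length $t$ costs $t^p$.

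For every $p\ge2$ we present a policy whose long-run cost is within a constant factor of the cost of a clairvoyant who knows all arrivals. The constant depends only on $p$, and the result holds for every metric space, all arrival rates and every penalty. The policy uses a potential function built from the clairvoyant problem itself, and the analysis rests on an uncertainty principle for this potential.

As a consequence, when agents have private Weibull patience of shape at least $2$, we obtain a constant approximation to the overall optimal policy for minimizing match distance plus the weighted number of agents who leave unmatched. With adversarial arrivals, the competitive ratio for this objective is unbounded already on two points.
\end{abstract}

\section{Introduction}
A platform that matches buyers with sellers can improve its matches by making agents wait, since a larger pool offers closer partners. Waiting is costly, however, and agents who wait too long leave. The platform must balance these effects without knowing who will arrive next. Its state is the entire set of waiting agents, which puts the optimal policy beyond the reach of dynamic programming.

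Alijani et al.~\cite{ABGKM} avoid this difficulty by restricting the policy. They route agents at random to a fixed set of facilities, run each facility as an isolated queue, and optimize the routing jointly with prices. They ask whether the overall optimal policy can be approximated, and point out that this is not understood even without pricing. They also ask for a competitive algorithm that minimizes total match distance plus the weighted number of missed deadlines. In this paper we take prices as given and compete with all policies, including those that see the future.

\subsection{High-Level Problem Formulation}
Buyers and sellers arrive at the nodes of a metric space according to independent Poisson processes. The rates are known and otherwise arbitrary. The platform pays for three things:
\begin{enumerate}
\item \textbf{Match quality.} Matching a buyer with a seller costs the distance between them.
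\item \textbf{Service availability.} Dropping an agent without a match costs a penalty.
\item \textbf{Delay.} An agent who waits for time $t$ costs $t^p$.
\end{enumerate}
The delay cost is that of Liu et al.~\cite{LPWW}. It also describes abandonment, since $t^p$ is the cumulative hazard of a Weibull patience distribution. The benchmark is the optimal matching in hindsight.

\subsection{Our Results}
Our main result, Theorem~\ref{thm:main}, is a policy that is $O(1)$-competitive for every fixed $p\ge2$. It makes no assumption on the dimension of the space or the thickness of the market, and it has no additive term and no resource augmentation. As far as we know, it is the first constant-competitive policy for two-sided matching with delays in general metric spaces, for any delay cost $t^p$.

In Section~\ref{sec:market} we deduce a constant approximation to the overall optimal policy in the dynamic marketplace of~\cite{ABGKM}, for the objective of distance plus missed deadlines and for Weibull patience of shape $p\ge2$. Section~\ref{sec:hard} shows that some stochastic assumption is needed: the polylogarithmic ratio that~\cite{ABGKM} asks about for adversarial arrivals does not exist.

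Our proof does not cover $1\le p<2$. In particular it does not cover linear delay or exponential patience, which is the distribution used in Section~5 of~\cite{ABGKM}. We have not tried to optimize the constant, which is large.

\head{Techniques.} If any two agents can be matched, the optimum is determined up to a constant by the distance from each agent to its nearest neighbor in space and time~\cite{MPRS}. With two sides this fails. Every region, at every scale, develops a random excess of buyers or sellers, and the flows that correct different scales partly cancel. On a line this is the phenomenon of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT,Kan21}. In a general metric we know no formula for the optimum, and we do not look for one.

Instead, we offer the clairvoyant a vector $y$ of rewards for the agents it leaves waiting at the end of its horizon, and let $R(y)$ be its expected profit. The gradient of $R$ is the expected final stock of agents, and this is small because lengthening the horizon by one step changes the profit very little. Our main technical contribution is that $R$ is also strongly convex on average. If $R$ were flat in some direction, a change of rewards in that direction would influence the solution far into the past. By symmetry, old arrivals would then influence the final stock, which would have large variance. The convex conjugate of $R$ is therefore a potential function that random arrivals raise only slowly, and that pays for all the transport needed to keep the stock small. The argument for $p>2$ uses Stein's Littlewood--Paley inequality~\cite{Stein}.

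\subsection{Related Work}
\noindent{\bf Matching with Delays.} The problem was introduced by Emek, Kutten and Wattenhofer~\cite{EKW}. For two sides, linear delay and adversarial arrivals on $n$ points, there is a randomized $O(\log n)$-competitive algorithm and a lower bound of $\Omega(\sqrt{\log n/\log\log n})$~\cite{ACK,Ashlagi}; see~\cite{Kuo} for deterministic algorithms. Delay costs $t^p$ with $p>1$ are harder: in the one-sided problem on a uniform metric, the deterministic ratio is $\Theta(n)$~\cite{LPWW,GSU}. The closest work to ours is that of Mari et al.~\cite{MPRS}, who obtain a constant ratio for Poisson arrivals when any two agents can be matched, and leave the two-sided case open. We use their radius lower bound in Section~\ref{sec:thick}.

\head{Dynamic Marketplaces.} For reward maximization with abandonment, constant ratios are known on general graphs~\cite{AS,ANNS}. These allow a constant fraction of the reward to be lost, so they do not bound costs. AmaniHamedani, Aouad and Saberi~\cite{AAS} give approximation schemes for a constant number of queues and for Euclidean spaces of fixed dimension. Kanoria~\cite{Kan21,Kan26} matches the clairvoyant cost up to a constant for uniform arrivals in a cube, in a model with a fixed inventory of supply. When all servers are present from the start and nobody waits, constant ratios in general metrics were obtained recently~\cite{FK,FMV}, following~\cite{GGPW}.

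\head{Tools.} Routing to balanced and thick facilities comes from~\cite{ABGKM}. Conjugates of strongly convex functions are the standard potentials of online learning, and building a potential from simulated hindsight problems is in the spirit of random playout~\cite{RSS}. We also use Strassen's coupling theorem~\cite{Strassen}, the optimal designs of Kiefer and Wolfowitz~\cite{KW}, and a discrete Skorokhod embedding.

\section{Problem Statement}
Let $(V,c)$ be a finite metric space. Buyers and sellers arrive at $j\in V$ according to independent Poisson processes of rates $d_j$ and $s_j$, and $\Lambda=\sum_j(d_j+s_j)$. Fix $p\ge2$ and let $\gamma=1-1/p$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on $p$.

\head{Costs.} At any time the platform may match a waiting buyer with a waiting seller and pay their distance, or drop a waiting agent and pay a penalty. An agent of age $t$ accrues waiting cost at rate $pt^{p-1}$. By rescaling distance and time, we assume that the penalty is $1$; the same rescaling absorbs any coefficient in front of $t^p$. Thus $\Lambda$ is the expected number of arrivals in the time it takes a waiting cost to reach the penalty. The \emph{cost} of a policy is $\limsup_T\frac1T\E[\text{cost accrued by time }T]$.

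\head{Benchmark.} Let $\OPT_T$ be the least cost of matching or dropping all agents who arrive in $[0,T]$, with full knowledge of the arrivals. Here a pair arriving at times $t,t'$ costs its distance plus $|t-t'|^p$. By subadditivity, $\OPT=\lim_T\E[\OPT_T]/T$ exists.

Every policy has cost at least $\OPT$, even if it sees the future. Indeed, the agents still waiting at time $T$ could have been dropped on arrival. Those of age at least $1$ have already paid that much, and the expected number of the others is at most $\Lambda$.

\head{Transport Norm.} Two agents can be dropped for $2$, so we assume $c\le2$. Add a point $\bot$ at distance $1$ from every node, and regard a drop as a move to $\bot$. Let
\[
K=\{y: y_\bot=0,\ |y_a-y_b|\le c(a,b)\text{ for all }a,b\},\qquad \|z\|=\max_{y\in K}\ip yz .
\]
By LP duality, $\|z\|$ is the least cost of transporting the positive part of $z$ to its negative part, with $\bot$ as an unlimited source and sink. If $z$ is integral, so is some optimal transport. In all signed counts, buyers count $+1$ and sellers count $-1$.

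\subsection{Main Theorem}
\begin{theorem}\label{thm:main}
For every $p\ge2$ there is a constant $C_p$ such that every instance has a randomized online policy of cost at most $C_p\cdot\OPT$. For fixed $p$, the policy can be run in expected time polynomial in $|V|$ and $\Lambda$ per arrival.
\end{theorem}

The proof occupies Sections~\ref{sec:route}--\ref{sec:round}.

\subsection{Hardness for Adversarial Arrivals}\label{sec:hard}
Consider the variant proposed in~\cite{ABGKM}. Agents reveal their deadlines, waiting is free, and each missed deadline costs $P$.

\begin{theorem}
For every $P\ge1$, no randomized algorithm has competitive ratio below $P$, even on two points at distance $1$ and with every deadline one time unit after arrival.
\end{theorem}
\begin{proof}
Call the points $a$ and $b$. A buyer $u$ arrives at $a$ at time $0$, a seller $v$ at $b$ at time $0.5$, and a seller $w$ at $a$ at time $0.9$. With probability $1-1/P$ a last buyer arrives at $b$ at time $1.4$, and the optimum is $0$. Otherwise the last buyer arrives at $a$ at time $1.8$, and the optimum is $1$. So the expected optimum is $1/P$.

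The algorithm must deal with $u$ by time $1$. Matching $u$ with $v$, or missing $u$, costs at least $1$. If it matches $u$ with $w$, then with probability $1/P$ it misses both $v$ and the last buyer. Its expected cost is therefore at least $1$. Independent repetitions, three time units apart, rule out an additive constant.
\end{proof}

\section{Routing to Facilities}\label{sec:route}
A \emph{routing} moves each arriving agent to a random point of $V\cup\{\bot\}$, independently of everything else, with a law that depends on its node and side. Its cost is the expected distance moved per unit time. The routed arrivals are again independent Poisson processes. By the triangle inequality, a routing of cost $A$ raises the optimum by at most $A$, and any policy for the routed instance gives a policy for the original one at an extra cost of at most $A$. We may therefore apply a constant number of routings of cost $O(\OPT)$.

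For a set $F$ of facilities with rates $\lambda_a$, define the \emph{holding cost} of a vector $q\in\R^F$ as
\[
H(q)=\sum_{a\in F}|q_a|^p\lambda_a^{1-p}.
\]
For a pair $e=\{a,b\}$ in $F\cup\{\bot\}$, let $c_e=c(a,b)$ and $\chi_e=\one_a-\one_b\in\R^F$, where $\one_\bot=0$. Given weights $w_e\ge0$, put
\[
L=\sum_e\frac{w_e}{c_e}\chi_e\chi_e^{\top},\qquad D_a=\sum_{e\ni a}w_e .
\]

\begin{proposition}\label{prop:fac}
There is a routing of cost $O(\OPT)$ to $F\cup\{\bot\}$, for some $F\subseteq V$, such that buyers and sellers arrive at each $a\in F$ at the same rate $\lambda_a/2$. If $F\ne\emptyset$, then also:
\begin{enumerate}
\item $\OPT\gtrsim1$, all $\lambda_a\ge1/2$, and all $c_e\ge\Lambda^{-p}$.
\item There are weights with $L\succ0$ such that $\chi_e^\top L^{-1}\chi_e\le c_e$ for every pair $e$, every $D_a\ge1$, and $H(D)\lesssim\OPT$.
\end{enumerate}
\end{proposition}

The weights will be used to round fractional moves. We prove the proposition with three routings.

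\subsection{Flow Balance and Thickness}\label{sec:thick}
For $y\in K$, any solution costs at least the signed sum of $y$ over all agents. Taking expectations gives $\OPT\ge\|d-s\|$. We route according to an optimal transport of $d-s$, moving excess buyers to excess sellers or to $\bot$, and the remaining excess sellers to $\bot$. The instance is now \emph{balanced}: the two sides have equal rates at each node. Later routings treat both sides alike.

In any offline solution, we \emph{charge} half the cost of a pair to each member, and the cost of a drop to the dropped agent. Let $\nu(\cdot)$ denote total arrival rate in the balanced instance, and let $B(j,r)$ be the closed ball. Let $r_j$ be the least $r\le1$ with $\nu(B(j,r))\,r^{1/p}\ge1$, or $1$ if there is none. With probability at least $1/e$, an agent at $j$ has no agent of the other side within distance $r_j/2$ and time $(r_j/2)^{1/p}$. It is then charged at least $r_j/4$. Hence $\sum_j\nu(j)r_j\lesssim\OPT$.

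Scan the nodes with $r_j<1$ in increasing order of $r_j$, and add $j$ to $F$ if no earlier facility lies within $2r_j$. Route every node to its nearest facility, or to $\bot$ if $F$ is empty. Node $j$ moves at most $2r_j$, so this costs $O(\OPT)$. If $F$ is empty, Theorem~\ref{thm:main} is proved, so assume it is not.

Distinct facilities $a,b$ are more than $2\max(r_a,r_b)$ apart, so $a$ receives all of $B(a,r_a)$. Its new rate $\mu_a$ therefore satisfies
\begin{equation}\label{eq:thick}
\mu_a\,c(a,b)^{1/p}\ge1\qquad\text{for all }b\in F\cup\{\bot\},\ b\ne a .
\end{equation}

\subsection{Lower Bounds on the Optimum}
Fix a balanced instance, a large $T$, and an optimal offline solution on $[0,T]$. For a set $S$ of nodes, let $\kappa_S$ be the expected charge to its agents divided by $T$, and let $W_S(t)$ be the number of its agents waiting at time $t$.

\begin{lemma}\label{lem:stock}
If $S$ has total rate $\mu$, then $\frac1T\int_0^T\E[W_S(t)^p]\,dt\lesssim1+\mu^{p-1}\kappa_S$.
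\end{lemma}
\begin{proof}
Fix $t$. Let $Z$ be the largest $k$ such that the $k$-th most recent arrival in $S$ has age below $k/(2\mu)$, or $0$ if there is none. For a given $k$ this event has probability at most $(\sqrt e/2)^k$, so $\E Z^p\lesssim1$. If $W_S>2Z$, then at least $W_S/2$ waiting agents have age at least $W_S/(4\mu)$. Thus $W_S^p\lesssim Z^p+\mu^{p-1}\sum\text{age}^{p-1}$, where the sum is over the waiting agents of $S$. The time integral of $p\sum\text{age}^{p-1}$ is their total waiting cost, which is at most twice their charge.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $S\subseteq F$ have total rate $\mu$ and be at distance at least $r$ from the rest of $F\cup\{\bot\}$. If $\theta=\mu r^{1/p}\ge1/2$ and $T$ is large enough, then $\kappa_S\gtrsim r^\gamma\theta^{1/(p+1)}$.
\end{lemma}
\begin{proof}
Let $k=\theta^{p/(p+1)}\ge1/2$, so that $k^p\mu^{1-p}=r\mu/k=r^\gamma\theta^{1/(p+1)}$. We may assume that $\kappa_S$ is below this value. Then the time average of $\E W_S$ is $O(k)$ by Lemma~\ref{lem:stock}.

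Take a uniformly random window in $[0,T]$ of length $\ell=Ck^2/\mu$, where $C$ is a large constant and $T\ge2\ell$. The signed number $N$ of arrivals in $S$ during the window has $\E N^2=\mu\ell$ and $\E N^4\le4(\mu\ell)^2$. Hence $\E|N|\ge\sqrt{\mu\ell}/2=\sqrt C\,k/2$. On the other hand, $|N|$ is at most the sum of $W_S$ at the two ends of the window, plus the number of agents of $S$ who are dropped or matched outside $S$ during it. For large $C$, the last number has mean at least $k$. Each such agent is charged at least $r/2$, so $\kappa_S\gtrsim rk/\ell\gtrsim r\mu/k$.
\end{proof}

\begin{lemma}\label{lem:mst}
A minimum spanning tree $\T$ of $F\cup\{\bot\}$ satisfies $\sum_{e\in\T}c_e^\gamma\lesssim\OPT$.
\end{lemma}
\begin{proof}
Root $\T$ at $\bot$. For a power of two $r\le1$, consider the components formed by joining points at distance less than $r$. Each tree edge with length in $[r,2r)$ is the parent edge of a distinct component $S\subseteq F$. Every $a\in S$ has another point within $2r$, so $\mu_ar^{1/p}\ge1/2$ by~\eqref{eq:thick}. Lemma~\ref{lem:gap} gives
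\[
r^\gamma\lesssim\sum_{a\in S}\kappa_a\,(\mu_ar^{1/p})^{-1/(p+1)} .
\]
Sum over all these components and all $r$. The coefficients of each $\kappa_a$ form part of a geometric series with bounded sum, and $\sum_a\kappa_a\lesssim\OPT$ for large $T$.
\end{proof}

\subsection{Choosing the Weights}
Let $w\ge0$ maximize the concave function $\log\det L-\sum_ew_e$. As in~\cite{KW}, the optimality conditions are
\begin{equation}\label{eq:kw}
\chi_e^\top L^{-1}\chi_e\le c_e\quad\text{for all }e,\qquad\text{with equality if }w_e>0 .
\end{equation}
Thus $w_e$ is the conductance $w_e/c_e$ times the effective resistance across $e$. By Kirchhoff's theorem, it is the probability that $e$ belongs to a random spanning tree drawn with these conductances. Orienting that tree towards $\bot$ gives a splitting $w_{\{a,b\}}=w_{a\to b}+w_{b\to a}$ with $\sum_bw_{a\to b}=1$ for every $a\in F$, and $w_{\bot\to a}=0$. In particular $D_a\ge1$.

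\begin{lemma}\label{lem:design}
$\sum_ew_ec_e^\gamma\lesssim\OPT$.
\end{lemma}
\begin{proof}
Fix $r>0$, and let $N\ni\bot$ be a maximal set of points at mutual distances greater than $r$. View $\T$ as a union of segments. If $|N|\ge2$, the balls of radius $r/2$ in $\T$ around the points of $N$ are disjoint, and each has total length at least $r/2$. They cover at most $\min(c_e,r)$ of each edge $e$. So in all cases $|N|-1\le2\sum_{e\in\T}\min(1,c_e/r)$.

Let $v_e=L^{-1/2}\chi_e$, so that $\sum_e(w_e/c_e)v_ev_e^\top=I$. Let $\Pi$ be the orthogonal projection onto the span of $\{L^{-1/2}\one_a:a\in N\}$, which has dimension at most $|N|-1$. Both ends of $e$ are within $r$ of $N$, so by~\eqref{eq:kw} the vector $v_e$ is within $2\sqrt r$ of this span. If $w_e>0$ and $c_e\ge8r$, then $|\Pi v_e|^2\ge c_e-4r\ge c_e/2$. Therefore
\[
\sum_{e:\,c_e\ge8r}w_e\le2\tr\Pi\le4\sum_{e\in\T}\min(1,c_e/r).
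\]
Integrate against $r^{\gamma-1}dr$, use $0<\gamma<1$, and apply Lemma~\ref{lem:mst}.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:fac}.} The last routing sends extra agents to the facilities of large degree. An agent at $a$ moves to $b\in F$ with probability $w_{a\to b}/(2\mu_ac(a,b)^{1/p})$. By~\eqref{eq:thick} these probabilities add up to at most $1/2$, and by Lemma~\ref{lem:design} the routing costs $O(\OPT)$. The new rates satisfy
\[
2\lambda_a\ \ge\ \mu_a+\sum_bw_{b\to a}\,c(a,b)^{-1/p}\ \ge\ \sum_{e\ni a}w_ec_e^{-1/p},
\]
where the second step uses~\eqref{eq:thick} again. H\"older's inequality gives $D_a^p\le(2\lambda_a)^{p-1}\sum_{e\ni a}w_ec_e^\gamma$, so $H(D)\lesssim\OPT$. Finally, $\T$ contains an edge of length $1$, so $\OPT\gtrsim1$. The other claims in part~1 follow from~\eqref{eq:thick}. \qed

\section{Gaussian Relaxation}\label{sec:relax}
From now on we work with the routed instance, whose optimum is $O(\OPT)$. Vectors and the set $K$ are indexed by $F$. Divide time into steps of length $\Delta=1/(16\Lambda)$, and let $\Sigma=\operatorname{diag}(\lambda)$. The signed arrivals in a step have mean zero and covariance $\Delta\Sigma$. This section constructs the following potential function.

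\begin{theorem}\label{thm:pot}
There is a convex function $\Phi:\R^F\to\R$, bounded below, such that for every $q$:
\begin{enumerate}
\item $\E\,\Phi(q+\xi)-\Phi(q)\lesssim\Delta\cdot\OPT$, where $\xi\sim N(0,\Delta\Sigma)$.
\item There is a $q'$ with $\Phi(q')+\|q-q'\|\le\Phi(q)$ and $H(q')\lesssim\OPT$.
\end{enumerate}
\end{theorem}

\subsection{The Clairvoyant Program}
Fix a number of steps $T\ge0$. We count time \emph{backwards}, so that index $0$ is the end of the horizon. Let $\xi_1,\dots,\xi_T$ be independent $N(0,\Delta\Sigma)$ vectors, which stand for the arrivals.

\head{Variables.} The stocks $Q_0,\dots,Q_T\in\R^F$ are square-integrable functions of all of $\xi_1,\dots,\xi_T$. For each facility $a$ there are also deterministic numbers $M_{0,a}\ge M_{1,a}\ge\dots\ge M_{T,a}>0$. Write $x_{t,a}=(1+\E Q_{t,a}^2)/\lambda_a^2$.

\head{Objective.} Define
\[
\mathcal C_T(Q,M)=\sum_{t=1}^T\E\|Q_t+\xi_t-Q_{t-1}\|+\Delta\sum_{t=0}^T\sum_a\lambda_a\Big(M_{t,a}+\frac{x_{t,a}^p}{M_{t,a}}\Big),
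\]
\[
R_T(y)=\max_{Q,M}\ \ip y{\E Q_0}-\mathcal C_T(Q,M)\qquad(y\in\R^F).
\]
The first sum is the transport cost. The second is a holding cost, since $M+x^p/M\ge2x^{p/2}$. The monotonicity of $M$ makes large stocks early in the horizon visible at its end.

The function $\mathcal C_T$ is convex and coercive, so the maximum is attained. Since $x_{t,a}^{p/2}$ is strictly convex in $Q_{t,a}$, the function $q\mapsto\min\{\mathcal C_T:\E Q_0=q\}$ is strictly convex. Its conjugate $R_T$ is therefore differentiable, and $\nabla R_T(y)=\E Q_0$ at the optimum. At the optimum, also define
\[
h_T(y)=\sum_a\lambda_a\big(M_{0,a}+x_{0,a}^p/M_{0,a}\big)\ \ge\ H(\nabla R_T(y)).
\]

\begin{lemma}\label{lem:relax}
For every $T$ and $y$, we have $-R_T(y)\lesssim(T+1)\Delta\cdot\OPT$.
\end{lemma}
\begin{proof}
In this proof time runs forwards until the last paragraph. Take an optimal offline solution over $Z$ steps, for a large $Z\ge2T$. Let $Y_t$ be the vector of signed numbers of waiting agents after step $t$, and let $N_t$ be the signed arrivals in step $t$. Then $\|Y_{t-1}+N_t-Y_t\|$ is at most the cost of the matches and drops in that step. Also, $|Y_{t,a}|$ is at most $W_{\{a\}}(s)$ plus the number of arrivals at $a$ in step $t$, for any time $s$ in that step. By Lemma~\ref{lem:stock} and $H(\one)\le H(D)$, the average of $\E H(Y_t)$ over $t$ is $O(\OPT)$.

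At facility $a$, group the steps into blocks of $n_a=\lceil1/(\lambda_a\Delta)\rceil$ steps, and let $Z$ be a multiple of every $n_a$. We couple the arrivals with Gaussian vectors $\xi_t$, independently for each facility and block. Let $G$ be the sum of the $\xi_{t,a}$ over the block. Its variance lies in $[1,2]$. By Lemma~\ref{lem:couple} we can draw the signed count of the block so that its mean given $G$ is $\epsilon G$, for an absolute constant $\epsilon>0$. We then draw the arrivals given this count. The steps of a block are exchangeable, so $\E[N_{t,a}\mid\xi]=\epsilon G/n_a$.

Let $B_{t,a}$ be the sum of $\xi_{t',a}-G/n_a$ over the steps $t'\le t$ of the current block. It vanishes at the ends of blocks, and $\E B_{t,a}^2\le1$. Put $\tilde Q_t=\E[Y_t\mid\xi]/\epsilon+B_t$. Then
\[
\tilde Q_{t-1}+\xi_t-\tilde Q_t=\E[Y_{t-1}+N_t-Y_t\mid\xi]/\epsilon .
\]
By Jensen's inequality, the average transport cost of $\tilde Q$ per step is $O(\Delta\cdot\OPT)$. Moreover, if $\sigma_a^2=\frac2Z\sum_t\E\tilde Q_{t,a}^2$, then $H(\sigma)\lesssim\OPT$, because $p\ge2$.

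For each window of $T$ consecutive steps, take the conditional expectation of its stocks given its own noise. This is a function of $T$ independent Gaussian vectors. Average these functions over all windows, of which there are at least $Z/2$, and reverse the indices. By convexity, the result $Q$ has transport cost $O(T\Delta\cdot\OPT)$, and $\E Q_{t,a}^2\le\sigma_a^2$ for every $t$. Replacing $Q(\xi)$ by $(Q(\xi)-Q(-\xi))/2$ keeps these bounds and gives $\E Q_0=0$. Finally, take $M_{t,a}=((1+\sigma_a^2)/\lambda_a^2)^{p/2}$ for all $t$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $T_0=\lceil\Lambda^3\rceil$. For every $y\in K$, we have $\frac1{T_0}\sum_{T=1}^{T_0}h_T(y)\lesssim\OPT$.
\end{lemma}
\begin{proof}
Let $(Q,M)$ be optimal for $R_T(y)$. Since $y\in K$ and $\E\xi_1=0$,
\[
\ip y{\E Q_0}-\E\|Q_1+\xi_1-Q_0\|\le\ip y{\E Q_1}.
\]
Delete index $0$ and average the remaining stocks over $\xi_1$. This gives a solution with horizon $T-1$, and shows that $R_{T-1}(y)\ge R_T(y)+\Delta h_T(y)$. Summing gives $\Delta\sum_Th_T(y)\le R_0(y)-R_{T_0}(y)$. Now
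\[
R_0(y)\le\max_q\big(\ip yq-2\Delta H(q)\big)\le\Lambda\Delta^{-1/(p-1)}\lesssim\Lambda^2 .
\]
The claim follows from Lemma~\ref{lem:relax} and $\OPT\gtrsim1$.
\end{proof}

\subsection{Structural Characterization of the Optimum}
The next lemma is the heart of the paper. It bounds the curvature of $R_T$ from below in terms of the final holding cost, with no dependence on the dimension.

\begin{lemma}[Curvature]\label{lem:curv}
For every $T\ge1$ and $y$ there is a matrix $A\succ0$ with $\tr(\Sigma A^{-1})\lesssim h_T(y)$ such that, for all sufficiently small $\delta$,
\[
R_T(y+\delta)\ge R_T(y)+\ip{\nabla R_T(y)}\delta+\frac{\delta^\top A\delta}{80p}.
\]
\end{lemma}

\noindent{\bf High level Idea.} The dual solution is a path of prices that starts at $y$ and ends at $0$. Perturb $y$ in a direction $z$. The expected response of the path starts at $z$ and must also end at $0$. If it decays quickly, it has large energy, and the energy is at most the curvature in direction $z$. If it decays slowly, it has a large sum of squares. But the response at index $t$ is proportional to the covariance of $\xi_t$ with $\ip{Q_0}z$, so this sum is at most the variance of the final stock. Curvature and variance therefore cannot both be small. We then sum this inequality over directions.

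\medskip
The summation uses the following theorem of Stein~\cite[Chapter~IV, Theorem~10]{Stein}. Let $e^{-u\cL}$ be a semigroup of self-adjoint Markov operators on $\ell^2(\lambda)$, and let
\[
g(f)(a)^2=\int_0^\infty\big|(u\cL e^{-u\cL}f)(a)\big|^2\,\frac{du}u .
\]
Then, with a constant that depends only on $p\in(1,\infty)$,
\begin{equation}\label{eq:stein}
\sum_a\lambda_a\,g(f)(a)^p\lesssim\sum_a\lambda_a|f_a|^p .
\end{equation}
The same holds when $\cL=\Sigma^{-1}A$ for a symmetric matrix $A$ with nonpositive off-diagonal entries and nonnegative row sums. To see this, add a point on which $f=0$, join it to each $a$ with conductance equal to the row sum, let its mass tend to infinity, and apply Fatou's lemma.

\head{Proof of Lemma~\ref{lem:curv}.} Fix an optimal $(Q,M)$, and let $m_a=M_{0,a}^{1/p}$ and $\pi_a=m_a^{p-2}$.

\medskip\noindent\emph{Step 1: a quadratic problem.} Raising $M_{t,a}$ by the same amount for all $t<S$ is feasible, so optimality gives $\sum_{t<S}x_{t,a}^p/M_{t,a}^2\le S$. In particular $x_{0,a}\le m_a^2$. Define
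\[
\beta_{t,a}=\frac{2p\Delta\,x_{t,a}^{p-1}}{\lambda_aM_{t,a}} .
\]
Since $p\ge2$ and $M_{t,a}\le M_{0,a}$, we have $x^{p-1}/M=(x^p/M^2)^\gamma M^{1-2/p}\le(1+x^p/M^2)\pi_a$ at every $t$. Hence
\begin{equation}\label{eq:beta}
\sum_{t<S,\ t\le T}\beta_{t,a}\le4pS\Delta\,\pi_a/\lambda_a\qquad\text{for all }S\ge1 .
\end{equation}
The holding cost has the same derivative at $Q$ as $\frac12\sum\beta_{t,a}\E Q_{t,a}^2$. By convexity, $Q$ is therefore also optimal for the problem with this quadratic holding cost. That problem is solved separately for each outcome $\xi$, and by duality its value is
\begin{align}
&\max_Q\ \ip y{Q_0}-\sum_{t=1}^T\|Q_t+\xi_t-Q_{t-1}\|-\frac12\sum_{t=0}^T\sum_a\beta_{t,a}Q_{t,a}^2\label{eq:primal}\\
&\qquad=\min_{y_1,\dots,y_T\in K}\ \sum_{t=1}^T\ip{y_t}{\xi_t}+\sum_{t=0}^T\sum_a\frac{(y_{t,a}-y_{t+1,a})^2}{2\beta_{t,a}},\label{eq:dual}
\end{align}
where $y_0=y$ and $y_{T+1}=0$. Both optimizers are unique, and $\beta_{t,a}Q_{t,a}=y_{t,a}-y_{t+1,a}$.

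We now keep $\beta$ fixed and let $y$ vary. Let $\Psi(y,\omega)$ be the expected value when $\xi$ is replaced by $\xi+\omega$, for a deterministic $\omega$. In~\eqref{eq:dual}, $y$ enters only through an explicit quadratic term and a translation of the Gaussian vector $\xi_1$. So $\Psi$ is smooth, with $\nabla_y\Psi=\E Q_0$ and $\nabla_{\omega_t}\Psi=\E y_t$. At the original $y$ and $\omega=0$, let $A=\nabla_y^2\Psi$ and $J_t=\partial\,\E y_t/\partial y$. Thus $J_0=I$, and we set $J_t=0$ for $t>T$.

\medskip\noindent\emph{Step 2: three properties of the response.} First, let $Q,Q'$ be the optimizers for $y,y'$. Strong concavity of~\eqref{eq:primal} gives $\ip{y'-y}{Q_0'-Q_0}\ge\sum\beta_{t,a}(Q'_{t,a}-Q_{t,a})^2$. Take expectations, apply Jensen's inequality, and let $y'\to y$ in direction $z$. This gives
\begin{equation}\label{eq:energy}
\sum_{t=0}^T\sum_a\frac{\big((J_tz)_a-(J_{t+1}z)_a\big)^2}{\beta_{t,a}}\le z^\top Az .
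\end{equation}

Second, the mixed derivatives of $\Psi$ commute, so for $1\le t\le T$,
\[
(J_tz)_a=\frac{\partial}{\partial\omega_{t,a}}\E\ip{Q_0}z=\frac{\E[\ip{Q_0}z\,\xi_{t,a}]}{\Delta\lambda_a},
\]
where the last step differentiates the Gaussian density. The variables $\xi_{t,a}/\sqrt{\Delta\lambda_a}$ are orthonormal. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{t\ge1}\sum_a\Delta\lambda_a(J_tz)_a^2\le\E\ip{Q_0}z^2 .
\end{equation}

Third, suppose $y\le y'+k\one$ with $k\ge0$, and let $(y_t)$, $(y'_t)$ solve~\eqref{eq:dual}. The paths $\min(y_t,y_t'+k\one)$ and $\max(y_t-k\one,y_t')$ are feasible for $y$ and $y'$ respectively. Their sum is $y_t+y_t'$, so the linear terms have the same total. The quadratic terms have no larger total, because $(u-v)^2$ is submodular. By uniqueness, $y_t\le y_t'+k\one$. Hence $J_1$ has nonnegative entries and row sums at most $1$. Since $A=\operatorname{diag}(\beta_0)^{-1}(I-J_1)$, the matrix $A$ has nonpositive off-diagonal entries and nonnegative row sums.

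\medskip\noindent\emph{Step 3: the uncertainty principle.} Let $\xi_0$ be a further independent $N(0,\Delta\Sigma)$ vector, and let $\hat Q=Q_0+\xi_0$. We claim that for all $z$, $s>0$ and $\pi>0$,
\begin{equation}\label{eq:unc}
\sum_{a:\,\pi_a\le\pi}\lambda_az_a^2\le\frac4s\,\E\ip{\hat Q}z^2+8ps\pi\;z^\top Az .
\end{equation}
For $s<\Delta$ this holds because $\E\ip{\xi_0}z^2=\Delta\sum_a\lambda_az_a^2$. Otherwise let $S=\lfloor s/\Delta\rfloor$, and let $\mathcal E_a$ be the contribution of $a$ to the left side of~\eqref{eq:energy}. By Cauchy--Schwarz and~\eqref{eq:beta}, for $1\le t\le S$,
\[
z_a^2\le2(J_tz)_a^2+2\big(z_a-(J_tz)_a\big)^2\le2(J_tz)_a^2+8pS\Delta\,\pi_a\mathcal E_a/\lambda_a .
\]
Average over $t$, multiply by $\lambda_a$, and sum over the $a$ with $\pi_a\le\pi$. Then~\eqref{eq:energy}, \eqref{eq:bessel} and $s/2\le S\Delta\le s$ give~\eqref{eq:unc}. Letting $s\to\infty$ shows that $A\succ0$.

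\medskip\noindent\emph{Step 4: the trace.} The operator $\cL=\Sigma^{-1}A$ is self-adjoint on $\ell^2(\lambda)$. Let $\Theta=\tr\cL^{-1}=\tr(\Sigma A^{-1})$ and $\varphi_u=u\cL e^{-u\cL}$. Integrating each eigenvalue gives
\[
\int_0^\infty\tr(\varphi_u^2)\,du=\frac\Theta4,\qquad\int_0^\infty u\tr(\varphi_u\cL\varphi_u)\,du=\frac{3\Theta}8 .
\]
Write $(\varphi_uf)(a)=\sum_bk_u(a,b)f_b\lambda_b$. The kernel $k_u$ is symmetric, and $\tr(\varphi_u^2)=\sum_{a,b}\lambda_a\lambda_bk_u(a,b)^2$. So the pairs with $\pi_b\le\pi_a$ contribute at least half of this sum.

Let $f=\Sigma^{-1}\hat Q$. For each $a$, apply~\eqref{eq:unc} with $z=k_u(a,\cdot)$, $\pi=\pi_a$ and $s=u/(48p\pi_a)$. Note that $\ip{\hat Q}z=(\varphi_uf)(a)$. Multiplying by $\lambda_a$ and summing gives
\[
\frac12\tr(\varphi_u^2)\le\frac{192p}u\sum_a\lambda_a\pi_a\,\E\big[(\varphi_uf)(a)^2\big]+\frac u6\tr(\varphi_u\cL\varphi_u).
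\]
Integrating over $u$, we get $\Theta/16\le192p\sum_a\lambda_a\pi_a\E[g(f)(a)^2]$.

The right side depends only on the second moments of $f$, so we may replace $f$ by a centered Gaussian vector with the same second moments. We have $\E f_a^2\le x_{0,a}\le m_a^2$. By Jensen's inequality and~\eqref{eq:stein}, which applies by Step 2,
\[
\sum_a\lambda_a\big(\E\,g(f)(a)^2\big)^{p/2}\le\E\sum_a\lambda_ag(f)(a)^p\lesssim\sum_a\lambda_a\E|f_a|^p\lesssim\sum_a\lambda_am_a^p .
\]
Since $\pi_a=m_a^{p-2}$, H\"older's inequality gives $\Theta\lesssim\sum_a\lambda_am_a^p\le h_T(y)$.

\medskip\noindent\emph{Step 5: back to $R_T$.} Let $Q'$ solve~\eqref{eq:primal} for $y+\delta$, let $\eta_{t,a}^2=\E(Q'_{t,a}-Q_{t,a})^2$, and let
\[
\Gamma=\Psi(y+\delta,0)-\Psi(y,0)-\ip\delta{\E Q_0}=\tfrac12\delta^\top A\delta+o(|\delta|^2).
\]
Strong concavity gives $\frac12\sum\beta_{t,a}\eta_{t,a}^2\le\Gamma$, so $\eta\to0$ as $\delta\to0$. Consider the solution $Q+\rho(Q'-Q)$, with $M$ unchanged and $\rho=1/(18p)$. By concavity, its expected value in~\eqref{eq:primal} at $y+\delta$ exceeds that of $Q$ by at least $\rho\Gamma$.

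The true holding cost rises by more than the quadratic one, and the difference is a Taylor remainder of $x\mapsto x^p$. For small $\delta$, each $x_{t,a}$ changes by at most $3\rho\sqrt{x_{t,a}}\,\eta_{t,a}/\lambda_a$. So the difference is at most
\[
\sum_{t,a}\frac{\Delta\lambda_a}{M_{t,a}}\,p^2x_{t,a}^{p-2}\cdot\frac{9\rho^2x_{t,a}\eta_{t,a}^2}{\lambda_a^2}=\frac{9p\rho^2}2\sum_{t,a}\beta_{t,a}\eta_{t,a}^2\le9p\rho^2\Gamma=\frac{\rho\Gamma}2 .
\]
Therefore $R_T(y+\delta)\ge R_T(y)+\ip\delta{\E Q_0}+\Gamma/(36p)$, which proves the lemma. \qed

\subsection{The Potential Function}
\noindent{\bf Proof of Theorem~\ref{thm:pot}.} Define
\[
R=\frac1{T_0}\sum_{T=1}^{T_0}R_T,\qquad\Phi(q)=\max_{y\in K}\ \ip yq-R(y).
\]
Then $\Phi$ is convex and $\Phi\ge-R(0)$. By Lemma~\ref{lem:curv}, $R$ is strictly convex, so the maximizer $y=y(q)$ is unique and continuous in $q$. Let $q'=\nabla R(y)$. Optimality of $y$ means that $\ip{y'-y}{q-q'}\le0$ for all $y'\in K$.

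It follows that $\|q-q'\|=\ip y{q-q'}$, and so $\Phi(q')=\ip y{q'}-R(y)=\Phi(q)-\|q-q'\|$. By convexity of $H$ and Lemma~\ref{lem:end}, $H(q')\lesssim\OPT$. This proves part~2.

For part~1, let $\bar A$ be the average over $T$ of the matrices from Lemma~\ref{lem:curv} at $y$. The map $A\mapsto\tr(\Sigma A^{-1})$ is convex, so $\tr(\Sigma\bar A^{-1})\lesssim\OPT$ by Lemma~\ref{lem:end}. For small $z$, put $\delta=y(q+z)-y$. Then
\begin{align*}
\Phi(q+z)&\le\Phi(q)+\ip yz+\ip\delta z+\ip\delta{q-q'}-\frac{\delta^\top\bar A\delta}{80p}\\
&\le\Phi(q)+\ip yz+20p\,z^\top\bar A^{-1}z .
\end{align*}
Use the coordinates $v=(\Delta\Sigma)^{-1/2}q$, in which $\xi$ is a standard Gaussian vector. The last quadratic form then has trace at most some $B\lesssim\Delta\cdot\OPT$ that does not depend on $q$. So at every point, the continuous function $\Phi-B|v|^2/|F|$ is at least its average over all small spheres around that point. It is therefore superharmonic, and the same inequality holds for spheres of every radius. Averaging over the length of a standard Gaussian vector gives $\E\,\Phi(q+\xi)\le\Phi(q)+B$. \qed

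\section{Rounding the Relaxation}\label{sec:round}
The policy runs three phases side by side. Phase~1 uses $\Phi$ to control a fractional stock. Theorem~\ref{thm:pot} applies only to increments no larger than the Gaussian ones, so this phase feeds in each arrival gradually. Phase~2 turns the fractional moves into integral ones, using the weights of Proposition~\ref{prop:fac}. Phase~3 moves and matches actual agents.

\subsection{Rounding the Stock}
\noindent{\bf Phase 1.} Each facility $a$ keeps a list of the signs of its arrivals, in order. Let $k_a=\lfloor\sqrt{\Lambda/\lambda_a}\rfloor$, so that $16\lambda_a\Delta\le k_a^{-2}\le64\lambda_a\Delta$. For the sign $\varsigma$ at the head of the list, we run a simple random walk from $0$ with steps $\pm1/k_a$, conditioned to reach $\varsigma$ before $-\varsigma$. Explicitly, from position $u$ the walk moves up with probability $(1+\varsigma(u+1/k_a))/(2+2\varsigma u)$. It makes one move at the end of each time step. When it reaches $\varsigma$, that sign leaves the list.

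Let $\zeta_t$ be the vector of moves in step $t$, with zeros for empty lists. Starting from $q_0=0$, set
\begin{equation}\label{eq:rule}
q_t\in\operatorname*{arg\,min}_{q'}\ \Phi(q')+\|q_{t-1}+\zeta_t-q'\|+\Delta H(q'),\qquad g_t=q_{t-1}+\zeta_t-q_t .
\end{equation}

\begin{lemma}\label{lem:phase1}
The long-run average of $\E[\|g_t\|/\Delta+H(q_t)]$ is $O(\OPT)$. Moreover, if $v_t$ denotes the signed arrivals up to step $t$ minus $\sum_{t'\le t}\zeta_{t'}$, then $\E H(v_t)\lesssim\OPT$ for every $t$.
\end{lemma}
\begin{proof}
The signs are fair and independent of the arrival times. So if we do not condition on its sign, each walk is an ordinary symmetric walk stopped at $\pm1$. Given the arrival times and all earlier moves, the coordinates of $\zeta_t$ are thus independent, and each is zero or a fair $\pm1/k_a$. Such a variable is a conditional expectation of a centered Gaussian of variance $101\lambda_a\Delta$, because $101\lambda_a\Delta\ge\frac\pi2k_a^{-2}$. By Jensen's inequality and $101$ applications of Theorem~\ref{thm:pot}(1),
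\[
\E\,\Phi(q_{t-1}+\zeta_t)-\E\,\Phi(q_{t-1})\lesssim\Delta\cdot\OPT .
\]
By Theorem~\ref{thm:pot}(2), the minimum in~\eqref{eq:rule} is at most $\Phi(q_{t-1}+\zeta_t)+O(\Delta\cdot\OPT)$. Summing over $t$ proves the first claim, since $\Phi$ is bounded below.

Let $\ell$ be the length of the list at $a$, so that $|v_{t,a}|\le\ell+1$. In the next $2k_a^2$ steps, the number of arrivals is Poisson with mean at most $1/8$. If $\ell\ge1$, then independently the current walk ends with probability at least $1/2$, since its expected remaining duration is at most $k_a^2$. The new length $\ell'$ therefore satisfies
\[
\E[e^{\ell'}\mid\text{past}]\le e^{(e-1)/8}\cdot\tfrac12(1+e^{-1})\,e^\ell\le0.85\,e^\ell .
\]
If $\ell=0$, the bound is $1.24$. So $\E e^\ell$ is bounded uniformly in time, and $\E H(v_t)\lesssim H(\one)\lesssim\OPT$.
\end{proof}

\noindent{\bf Phase 2.} We maintain an integer vector $X$, initially zero, to which every arrival adds its sign. A \emph{unit move} from $a$ to $b$, where $a,b\in F\cup\{\bot\}$, subtracts $\one_a-\one_b$ from $X$ and has length $c(a,b)$. Let $z$ be the sum of the $g_t$ so far, minus the sum of the vectors $\one_a-\one_b$ over the unit moves so far. Define
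\[
\Omega(z)=\max_{y\in K}\ \ip yz-y^\top Ly .
\]
After each step of Phase~1, we repeat the following. Compute the maximizer $y$. If some pair has $y_a-y_b\ge c(a,b)/2$, make a unit move from $a$ to $b$. Otherwise stop.

\begin{lemma}\label{lem:phase2}
The total length of the unit moves up to step $t$ is at most $4\sum_{t'\le t}\|g_{t'}\|$. The long-run time average of $\E H(X)$ is $O(\OPT)$.
\end{lemma}
\begin{proof}
We have $\Omega\ge0$, $\Omega(0)=0$ and $\Omega(z+g)\le\Omega(z)+\|g\|$. By strong concavity, $\Omega(z-\chi)\le\Omega(z)-\ip y\chi+\frac14\chi^\top L^{-1}\chi$ for every $\chi$. By Proposition~\ref{prop:fac}, each unit move therefore lowers $\Omega$ by at least a quarter of its length. This proves the first claim, and shows that the loop ends.

When it ends, $y$ is in the interior of $K$. Hence $z=2Ly$ and $|z_a|\le2D_a$. At that moment $X=v_t+q_t+z$. Until the next step, $X_a$ changes only through a Poisson number of arrivals with mean at most $1/16$. The second claim follows from Lemma~\ref{lem:phase1} and $H(\one)\le H(D)\lesssim\OPT$.
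\end{proof}

\subsection{Matching the Agents}
\noindent{\bf Phase 3.} Every waiting agent is \emph{stationed} at a facility, initially the one it was routed to. An agent who arrives at or is moved to a facility holding agents of the other side is matched at once with one of them, chosen uniformly at random. An agent moved to $\bot$ is dropped. Let $U_a$ be the signed number of agents stationed at $a$.

We keep each $U_a$ between $0$ and $X_a$, as follows. Suppose $U_a>\max(X_a,0)$. Then a buyer is stationed at $a$, and an optimal integral transport of $U-X$ sends a unit from $a$ to some $b\in F\cup\{\bot\}$. We move a buyer from $a$ to $b$, which lowers $\|U-X\|$ by exactly $c(a,b)$. If $U_a<\min(X_a,0)$, we move a seller in the symmetric way.

Arrivals leave $U-X$ unchanged, and a unit move of Phase~2 raises $\|U-X\|$ by at most its length. So the total distance traveled by agents is at most the total length of the unit moves. By the triangle inequality, this distance covers all match distances and drop penalties. By Lemmas~\ref{lem:phase1} and~\ref{lem:phase2}, these costs are $O(\OPT)$ per unit time.

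\begin{lemma}\label{lem:wait}
The waiting cost is $O(\OPT)$ per unit time.
\end{lemma}
\begin{proof}
Let $\alpha_i$ be the age of waiting agent $i$. If $i$ is stationed at $a$, new arrivals are matched with it at rate $\rho_i=\lambda_a/(2|U_a|)$. Moves do not change ages, and other departures only remove agents. Therefore
\[
0\le\E\sum_i\alpha_i(T)^p\le\E\int_0^T\sum_i\big(p\alpha_i^{p-1}-\rho_i\alpha_i^p\big)\,dt .
\]
By considering the cases $\alpha\ge2p/\rho$ and $\alpha<2p/\rho$, we see that $2p\alpha^{p-1}\le\rho\alpha^p+(2p)^p\rho^{1-p}$. Hence
\[
\E\int_0^T\sum_ip\alpha_i^{p-1}\,dt\le(2p)^p\,\E\int_0^T\sum_i\rho_i^{1-p}\,dt .
\]
The left side is the expected waiting cost. On the right, $\sum_i\rho_i^{1-p}=2^{p-1}H(U)\le2^{p-1}H(X)$, and Lemma~\ref{lem:phase2} applies.
\end{proof}

\subsection{Final Steps and Running Time}
The routing of Proposition~\ref{prop:fac}, the distances and penalties of Phase~3, and the waiting cost are each $O(\OPT)$ per unit time. This proves the competitive ratio in Theorem~\ref{thm:main}. The only demanding computation is~\eqref{eq:rule}. It suffices to solve it approximately, and Appendix~\ref{app:time} does so by sampling.

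\section{Dynamic Marketplaces with Abandonment}\label{sec:market}
We return to the marketplace of~\cite{ABGKM}. Fix any static prices and wages; these determine the arrival rates. Each agent has an independent private patience, which exceeds $t$ with probability $\exp(-(t/\tau)^p)$. The agent abandons when its patience runs out, and only then does the platform learn it. There is no waiting cost. The objective is the long-run average of match distance plus $P$ times the number of agents who leave unmatched.

\begin{theorem}
For $p\ge2$, there is a policy whose objective is at most $4C_p$ times that of any other policy, even one that knows all arrivals in advance.
\end{theorem}
\begin{proof}
Choose units so that $P=\tau=1$. Run the policy of Theorem~\ref{thm:main} as if nobody abandoned, and skip any match in which one of the agents has left. The planned waits are independent of patience. So an agent with planned wait $t$ abandons with probability at most $t^p$, and this adds at most $2$ to the objective. The objective is therefore at most $2C_p\cdot\OPT$.

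Conversely, take any policy. A waiting agent of age $t$ abandons at rate $pt^{p-1}$, which is the rate at which it would accrue waiting cost in our model. So by any time $T$, the expected number of abandonments equals the expected waiting cost. Regarding each abandonment as a drop gives a solution in our model whose cost is at most twice the objective. The objective is therefore at least $\OPT/2$.
\end{proof}

\section{Conclusions}
For delay costs $t^p$ with $p\ge2$, knowing the future is worth only a constant factor in two-sided matching, whatever the metric. The proof never estimates the clairvoyant cost. It uses the clairvoyant problem to define a potential, and bounds the curvature of that potential by the stock that the clairvoyant holds.

The main open case is $1\le p<2$, which includes exponential patience. There the weight $m_a^{p-2}$ in Step~4 of Lemma~\ref{lem:curv} is largest where waits are shortest, and H\"older's inequality no longer applies. Hard deadlines with Poisson arrivals are also open, since $C_p$ grows with $p$. Finally, our guarantee holds for any given prices. It remains to optimize the prices together with the policy, as Alijani et al.\ do for facility policies.

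\appendix
\section{Omitted Proofs}
\subsection{The Coupling in Lemma~\ref{lem:relax}}
\begin{lemma}\label{lem:couple}
There is an absolute constant $\epsilon>0$ with the following property. Let $v\in[1,2]$, let $G\sim N(0,v)$, and let $N$ be the sum of a Poisson$(v)$ number of independent fair signs. Then $G$ and $N$ can be coupled so that $\E[N\mid G]=\epsilon G$.
\end{lemma}
\begin{proof}
By Strassen's theorem~\cite{Strassen}, such a coupling exists if $\E\psi(\epsilon G)\le\E\psi(N)$ for all convex $\psi$. Both variables are symmetric, so it suffices to check $\psi(x)=(x-t)^+$ for $t\ge0$. Let $k=\lfloor t\rfloor+2$. The event that there are exactly $k$ signs, all positive, shows that $\E(N-t)^+\ge e^{-2}2^{-k}/k!\ge e^{-C(1+t^2)}$ for an absolute constant $C$. On the other hand, $\E(\epsilon G-t)^+\le\sqrt2\,\epsilon\,e^{-t^2/(4\epsilon^2)}$. For small $\epsilon$, this is the smaller quantity for all $t\ge0$.
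\end{proof}

\subsection{Running Time}\label{app:time}
We assume real arithmetic and the ability to sample Gaussian variables. Below, ``polynomial'' means polynomial in $\Lambda$ for fixed $p$. Recall that $|F|\le\Lambda$, $\lambda_a\in[1/2,\Lambda]$, $c_e\in[\Lambda^{-p},2]$ and $1\lesssim\OPT\le\Lambda$.

\head{Preprocessing.} The first two routings need one transport computation and a greedy scan. The conditions~\eqref{eq:kw} can be met within a factor $1\pm0.01$ in polynomial time~\cite{TY}. The weights are then within a factor $1.02$ of spanning tree probabilities, and a splitting of these is found by a flow computation. This changes only the constants in Section~\ref{sec:route} and Lemma~\ref{lem:phase2}.

\head{Evaluating the Potential.} Let $y\in K$. Comparison with the solution $Q=0$ shows that at the optimum of $R_T(y)$, all $x_{t,a}$, $M_{t,a}$ and their reciprocals are polynomially bounded. For any fixed $M$ in such a range, the same is true of the optimal $x$, and hence of the numbers $\beta_{t,a}$ from Step~1 of Lemma~\ref{lem:curv}.

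Write each convex function $x^p/M$ as the maximum of its tangents in $x$. The minimax theorem gives
\[
R_T(y)=\max_M\min_\beta\big(\E\,\psi(y,\beta,\xi)+G(\beta,M)\big),
\]
where $M$ and $\beta$ range over polynomial boxes, $\psi$ is the value of~\eqref{eq:primal}, and $G$ does not depend on the law of $\xi$. By~\eqref{eq:dual}, $\psi$ is Lipschitz in $(y,\beta)$ on this range and in $\xi$, with polynomial constants.

Now replace the law of $\xi$ by the empirical law of polynomially many samples. By Gaussian concentration and a union bound over a net of pairs $(y,\beta)$, this changes $R_T$ by at most $\Delta$, uniformly on $K$, except with any desired inverse polynomial probability. The empirical problem is an explicit convex program of polynomial size. So the ellipsoid method evaluates $R$ and $\Phi$, and solves~\eqref{eq:rule}, to additive error $O(\Delta)$.

\head{Effect of the Errors.} We draw fresh samples in each step. We also restrict~\eqref{eq:rule} to $H(q')\le C\Lambda$, which retains the point given by Theorem~\ref{thm:pot}(2). This region has polynomial diameter, and $\Phi$ is $1$-Lipschitz in $\|\cdot\|$, so a sampling failure costs only a polynomial amount. The expected error per step is therefore $O(\Delta)$. Since $\OPT\gtrsim1$, Lemma~\ref{lem:phase1} is unaffected.

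Each move in Phases~2 and~3 needs one quadratic or linear program and has length at least $\Lambda^{-p}$. So the expected number of moves per unit time is polynomial. There are $16$ steps per arrival on average, which gives the running time in Theorem~\ref{thm:main}.

\end{document}
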